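\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bbf}{\mathbf f}
\newcommand{\bP}{\mathbf P}
\newcommand{\bH}{\mathbf H}
\newcommand{\bD}{\mathbf D}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\tn}{\tilde{\mathbf n}_h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\gG}{\nabla_\Gamma}
\newcommand{\gGh}{\nabla_{\Gamma_h}}
\newcommand{\Glin}{\Gamma^{\rm lin}}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp error analysis of trace Taylor--Hood elements for the surface Stokes equations without an improved normal}
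\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper concerns the parametric trace $\mathbf P_k$--$P_{k-1}$ method, $k\ge2$, for the Stokes equations on a closed surface, with tangentiality imposed by a penalty. The known error bound for this method requires a normal that is one order more accurate than the normal of the discrete surface. We remove this hypothesis and find necessary and sufficient conditions on the normal, the Weingarten map and the penalty parameter $\eta$ for optimal convergence of the tangential velocity and the pressure. If only the geometry of the discrete surface is used, the condition is $h^{-1}\lesssim\eta\lesssim h^{-2}$ for every $k$. We also prove sharp $L^2$ bounds for the velocity. All geometric errors are included.
\end{abstract}

\section{Introduction}
The Stokes equations on a surface describe slow lateral flow in thin viscous layers such as interfaces and lipid membranes \cite{Scriven,JOR}. Their velocity is a tangential field, and a continuous finite element field on a piecewise smooth surface $\Gamma_h\approx\Gamma$ cannot in general be tangential. A common remedy is to approximate all three Cartesian components and to penalize the normal one. The method then needs a penalty parameter $\eta$, a normal $\tn$ for the penalty term, and an approximation $\bH_h$ of the Weingarten map. We ask how these must be chosen.

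For vector Laplace problems, optimal energy norm bounds were proved in \cite{HLL} for fitted elements and in \cite{JR} for trace elements. With elements and geometry of degree $k$, both papers take $\eta\simeq h^{-2}$ and a normal of accuracy $h^{k+1}$, whereas the normal $\bn_h$ of $\Gamma_h$ has accuracy $h^k$. Building on \cite{ORZ}, Jankuhn, Olshanskii, Reusken and Zhiliakov \cite{JORZ} proved inf-sup stability of the trace Taylor--Hood pair and an $O(h^k)$ energy norm bound for the Stokes problem. They make the same two assumptions and require accuracy $h^{k-1}$ of $\bH_h$. A fitted counterpart is given in \cite{Reusken}. An optimal $L^2$ bound for a trace Stokes projection appears in \cite{OS}, for exact geometry.

The closest results without an improved normal are those of Hardering and Praetorius for fitted elements. For the connection Laplacian and $\eta\simeq h^{-\beta}$, $0\le\beta\le2$, they showed in \cite{HP1} that the \emph{tangential} error can be smaller than the energy error. Their tangential $H^1$ bound is optimal with $\tn=\bn_h$ for $1\le\beta\le2$, and in that range their $L^2$ exponents agree with ours for $k_H=k-1$ below. In \cite{HP2} they treated the Stokes problem with $\beta=1$. Other fitted methods avoid the tangential penalty through a Lagrange multiplier \cite{EM} or Piola-mapped spaces \cite{DN,KNP,DK}. We know of no such optimal bounds for unfitted methods with the discrete normal, and of no proof, fitted or unfitted, that a range of penalty parameters is sharp.

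We study the method of \cite{JORZ} under the assumptions
\begin{equation}\label{orders}
\|\bn-\tn\|_{L^\infty(\Gamma_h)}\lesssim h^{k_p},\qquad
\|\bH-\bH_h\|_{L^\infty(\Gamma_h)}\lesssim h^{k_H},\qquad \eta\simeq h^{-\beta},
\end{equation}
with real exponents $0<k_p\le k+1$, $0\le k_H\le k-1$ and $\beta\in\R$. The case analyzed in \cite{JORZ} is $(k_p,k_H,\beta)=(k+1,k-1,2)$. We measure the tangential velocity in $H^1$, and the normal velocity and the pressure in $L^2$ (the latter with its usual stabilization term). These are the norms in which the continuous penalty formulation is well posed \cite{JOR}. The main results are the following.

\begin{enumerate}
\item The error is $O(h^k)$ for all meshes and data of the stated accuracy \emph{if and only if}
\begin{equation}\label{adm}\tag{A}
k_p\ge k,\qquad k_H\ge k-2,\qquad k-k_H\le\beta\le k_p-k+2 .
\end{equation}
Thus, for $\eta\simeq h^{-2}$, both geometric hypotheses of \cite{JORZ} can be weakened by a full order, and by no more.
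\item Under \eqref{adm}, the tangential velocity converges in $L^2$ with order
\begin{equation}\label{rdef}
r=\min\{k+1,\ 2k_p-\beta,\ 2k_H+\beta,\ k+k_H\}.
\end{equation}
This equals $k+1$ for all $k\ge3$. Whenever $r<k+1$, the loss really occurs.
\item With the purely discrete choice $\tn=\bn_h$, $\bH_h=\gGh\bn_h$, the error is $O(h^k)$ for all meshes and level set approximations if and only if $1\le\beta\le2$. For $k=2$ the worst-case $L^2$ order in this range is exactly $4-\beta$.
\end{enumerate}

The lower bounds are worst-case statements, and particular meshes may give faster convergence. We also allow a wider range for the velocity stabilization parameter than \cite{JORZ}, but do not claim that this range is sharp.

The upper bounds come from splitting the velocity space into fields that are tangential at the nodes and fields that are normal at the nodes. The two parts are almost orthogonal for the whole saddle point form. This rests on superapproximation \cite{NS}. Nodal projections have been combined with superapproximation in the analysis of geometric flows \cite{BL}, and nodal tangent planes underlie the elements of \cite{DN}. The lower bounds use a test field whose normal component is almost orthogonal to the finite element space.

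Sections~\ref{s2}--\ref{s4} describe the problem, the spaces and the method. Section~\ref{s5} contains the splitting and its stability. Upper bounds are proved in section~\ref{s6} and lower bounds in section~\ref{s7}.

\section{Surface Stokes problem}\label{s2}
Let $\Gamma\subset\R^3$ be a connected closed $C^\infty$ surface, given as the zero level of a smooth function $\phi$ with $\nabla\phi\ne0$ near $\Gamma$. In a tubular neighborhood we use the signed distance $d$, the normal $\bn=\nabla d$, the projector $\bP=\mathbf I-\bn\bn^T$ and the closest point map $\pi$. The Weingarten map is $\bH=\nabla^2d|_\Gamma$. A function $v$ on $\Gamma$ is identified with its extension $v\circ\pi$. For vector fields we set
\[
\bv_T=\bP\bv,\quad v_N=\bv\cdot\bn,\quad \gG\bv=\bP\nabla\bv\bP,\quad E(\bv)=\tfrac12(\gG\bv+\gG^T\bv).
\]
Let $\bV_T$ be the space of tangential fields in $H^1(\Gamma)^3$. We write $(\cdot,\cdot)_\Gamma$ for the $L^2(\Gamma)$ product and $\|\cdot\|_j$ for the $H^j(\Gamma)$ norm, and define
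\[
a(\bu,\bv)=(E(\bu),E(\bv))_\Gamma+(\bu,\bv)_\Gamma,\qquad b(\bv,q)=-(q,{\rm div}_\Gamma\bv)_\Gamma .
\]
Given a tangential $\bbf\in L^2(\Gamma)^3$ and $g\in L^2_0(\Gamma)$, we seek $(\bu,p)\in\bV_T\times L^2_0(\Gamma)$ with
\begin{equation}\label{C}\tag{C}
\cA((\bu,p),(\bv,q)):=a(\bu,\bv)+b(\bv,p)+b(\bu,q)=(\bbf,\bv)_\Gamma-(g,q)_\Gamma
\end{equation}
for all $(\bv,q)\in\bV_T\times L^2(\Gamma)$. Korn's inequality $\|\bv\|_1^2\le c\,a(\bv,\bv)$ holds on $\bV_T$, and \eqref{C} is well posed \cite{JOR}. By \cite[Lemma 2.1]{ORZ},
\begin{equation}\label{reg}
\|\bu\|_2+\|p\|_1\le c\|\bbf\|_{L^2(\Gamma)}\qquad\text{if }g=0 .
\end{equation}

\section{Parametric finite element spaces}\label{s3}
Fix $k\ge2$. Let $\{\T_h\}$ be shape regular, quasi-uniform tetrahedral meshes of a domain containing $\Gamma$. Denote by $V_h^j$ the Lagrange space of degree $j$ and by $I^j$ its nodal interpolation. Throughout, $h$ is sufficiently small. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend neither on $h$ nor on how $\Gamma$ cuts the mesh.

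The geometry is given by a function $\phi_h\in V_h^k$ that satisfies, on the elements near $\Gamma$,
\begin{equation}\label{phih}
|\phi_h-\phi|_{W^{l,\infty}(T)}\lesssim h^{k+1-l},\qquad 0\le l\le k+1 .
\end{equation}
Let $\Glin$ be the zero level of $\hat\phi_h=I^1\phi_h$, and let $\T_h^\Gamma$ be the set of elements that it cuts. We recall the mesh transformation $\Theta_h$ of \cite{LR,GLR}. For $T\in\T_h^\Gamma$ let $\phi_T$ be the polynomial $\phi_h|_T$. For $x\in T$ put $\Psi_T(x)=x+\delta\nabla\phi_T(x)$, where $\delta=O(h^2)$ is the root of smallest modulus of
\begin{equation}\label{root}
\phi_T(x+\delta\nabla\phi_T(x))=\hat\phi_h(x).
\end{equation}
Then $\Theta_h$ is the finite element map of degree $k$ on $\T_h^\Gamma$ whose nodal values are the averages of those of the $\Psi_T$. Its image is denoted by $\Omega_\Theta$. We set
\[
\Gamma_h=\Theta_h(\Glin),\qquad V^j_{h,\Theta}=\{v\circ\Theta_h^{-1}: v\in V_h^j\}.
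\]
The normalized gradient $\bn_h$ of $\hat\phi_h\circ\Theta_h^{-1}$ extends the normal of $\Gamma_h$ to $\Omega_\Theta$. We write $\bP_h=\mathbf I-\bn_h\bn_h^T$ and $\partial_h=\bn_h\cdot\nabla$.

The facts \eqref{geo}--\eqref{control} below are standard; see \cite{LR,GLR} and \cite[sections 3, 5 and 6.1]{JORZ}. Elementwise, $\Theta_h={\rm id}+O(h^2)$, $D\Theta_h=\mathbf I+O(h)$, and the higher derivatives of $\Theta_h$ are bounded. The map $\pi:\Gamma_h\to\Gamma$ is bijective, and with $ds=\mu_h\,ds_h$,
\begin{equation}\label{geo}
\|d\|_{L^\infty(\Gamma_h)}+\|1-\mu_h\|_{L^\infty(\Gamma_h)}+h\|\bn-\bn_h\|_{L^\infty(\Omega_\Theta)}\lesssim h^{k+1}.
\end{equation}
In expressions that refer to $\Gamma$, a function on $\Omega_\Theta$ stands for its trace on $\Gamma_h$, lifted by $\pi$. With this convention $\gGh q=\bP_h(\mathbf I-d\nabla^2d)\gG q$.

The $L^2(\Gamma_h)$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $O_2(\delta)$ denotes a function of norm $\lesssim\delta$. We use the scaled bulk norms
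\[
\|v\|_{j,h}^2=h^{-1}\sum_{T\in\T_h^\Gamma}\|v\|^2_{H^j(\Theta_h(T))},\qquad
\|v\|_h=\|v\|_{0,h}+h\|v\|_{1,h}+h^2\|v\|_{2,h}.
\]
Normal extensions satisfy $\|v\|_{j,h}\lesssim\|v\|_j$ and, by \eqref{geo}, $\|\partial_hv\|_{0,h}\lesssim h^k\|v\|_1$. Let $I$ be the nodal interpolation in $V^k_{h,\Theta}$. For functions $v\in H^1(\Omega_\Theta)$ with the indicated elementwise regularity,
\begin{gather}
\|v\|\lesssim\|v\|_{0,h}+h\|v\|_{1,h},\qquad \|v\|+h\|v\|_1\lesssim\|v\|_h,\label{trace}\\
\|v-Iv\|_h\lesssim h^j\|v\|_{j,h},\qquad 2\le j\le k+1.\label{interp}
\end{gather}
The analogue of \eqref{interp} holds for degree $k-1$. There is a Cl\'ement operator $C_h:H^1(\Gamma)\to V^1_{h,\Theta}$ with
\begin{equation}\label{clement}
\|q-C_hq\|+h\|C_hq\|_{1,h}+h\|C_hq\|_1\lesssim h\|q\|_1 .
\end{equation}
Finally, inverse inequalities and \cite[Lemma 7.8]{GLR} give
\begin{equation}\label{control}
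\|v\|_h\simeq\|v\|_{0,h}\simeq\|v\|+h\|\partial_hv\|_{0,h}\qquad\text{for }v\in V^k_{h,\Theta}.
\end{equation}

\begin{lemma}\label{Lsuper}
Let $\chi$ be a fixed smooth function near $\Gamma$. For $v\in V^k_{h,\Theta}$,
\begin{align}
\|\chi v-I(\chi v)\|_h&\lesssim h^{j+1}\|v\|_{j,h},\qquad j=0,1,2,\label{super}\\
\|v\|_{1,h}&\lesssim\|v\|_1+\|\partial_hv\|_{0,h}.\label{grad}
\end{align}
\end{lemma}
\begin{proof}
Since $v\circ\Theta_h$ has piecewise degree $k$, the chain rule and an inverse inequality give $\|\chi v\|_{k+1,h}\lesssim\|v\|_{k,h}\lesssim h^{j-k}\|v\|_{j,h}$. So \eqref{super} follows from \eqref{interp}. Let $y$ be the Cl\'ement interpolant of the lifted trace of $v$. By \eqref{control},
\[
\|v-y\|_{1,h}\lesssim h^{-1}\|v-y\|+\|\partial_hv\|_{0,h}+\|y\|_{1,h},
\]
and \eqref{clement} yields \eqref{grad}.
\end{proof}

\section{Trace finite element method}\label{s4}
Take $\bU_h=(V^k_{h,\Theta})^3$ and $Q_h=V^{k-1}_{h,\Theta}\cap L^2_0(\Gamma_h)$. With $\gGh\bv=\bP_h\nabla\bv\bP_h$, define
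\begin{gather*}
E_h(\bv)=\tfrac12(\gGh\bv+\gGh^T\bv)-(\bv\cdot\bn_h)\bH_h,\\
a_h(\bu,\bv)=(E_h(\bu),E_h(\bv))+(\bP_h\bu,\bP_h\bv),\\
b_h(\bv,q)=(\bv,\gGh q),\qquad k_h(\bu,\bv)=\eta(\bu\cdot\tn,\bv\cdot\tn),\\
s_h(\bu,\bv)=\rho_u\int_{\Omega_\Theta}\partial_h\bu\cdot\partial_h\bv\,dx,\qquad
\tilde s_h(p,q)=\rho_p\int_{\Omega_\Theta}\partial_hp\,\partial_hq\,dx .
\end{gather*}
Put $A_h=a_h+s_h+k_h$ and
\[
\cA_h((\bu,p),(\bv,q))=A_h(\bu,\bv)+b_h(\bv,p)+b_h(\bu,q)-\tilde s_h(p,q).
\]
The method of \cite{JORZ} determines $(\bu_h,p_h)\in\bU_h\times Q_h$ from
\begin{equation}\label{FEM}\tag{FEM}
\cA_h((\bu_h,p_h),(\bv,q))=(\bbf_h,\bv)-(g_h,q)\qquad\text{for all }(\bv,q)\in\bU_h\times Q_h .
\end{equation}
As there, the data satisfy $\|\mu_h\bbf-\bbf_h\|\lesssim h^{k+1}\|\bbf\|$ and $\|\mu_hg-g_h\|\lesssim h^{k+1}\|g\|$. We always assume \eqref{orders} and
\begin{equation}\label{rho}
\rho_p\simeq h,\qquad h+\min\{h\eta,h^{-1}\}\lesssim\rho_u\lesssim h^{-1}.
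\end{equation}
The choice $\rho_u\simeq h^{-1}$ of \cite{JORZ} is allowed for every $\eta$. With $\theta=(h\rho_u)^{1/2}$, so that $h\lesssim\theta\lesssim1$, our norms are
\begin{gather*}
\|\bv\|_*=\|\bv_T\|_1+\|v_N\|,\qquad \|\bv\|_A^2=A_h(\bv,\bv),\qquad \|q\|_M^2=\|q\|^2+\tilde s_h(q,q),\\
\|\bv\|_S^2=\|\bv\|_1^2+s_h(\bv,\bv),\qquad \|w\|_N^2=\eta\|w\|^2+\theta^2\|\partial_hw\|_{0,h}^2 .
\end{gather*}
Note that $\|\cdot\|_M+h\|\cdot\|_S\lesssim\|\cdot\|_h$, and that $\|\cdot\|_M\simeq\|\cdot\|_h$ for finite element functions. The parameters enter the analysis through
\[
\tau=h+\eta^{-1/2},\qquad \kappa=\eta^{1/2}\tau^2,\qquad \lambda=\eta h^{k_p}+h^{k_H},\qquad \sigma=\eta^{-1/2}\lambda .
\]
From \eqref{rho}, $k_p\le k+1$ and $k_H\le k-1$ we get
\begin{equation}\label{par}
h/\theta\lesssim\tau,\qquad \tau+\eta^{1/2}h\tau=\kappa,\qquad h^k\le h^{k-1}\tau\lesssim\sigma .
\end{equation}
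Moreover $\kappa\sigma\simeq(h^2+h^\beta)(h^{k_p-\beta}+h^{k_H})$. Hence \emph{\eqref{adm} is equivalent to $\kappa\sigma\lesssim h^k$}. It implies $1\le\beta\le3$ and $\lambda\lesssim h^{k-2}$.

\section{Well-posedness of the discretization}\label{s5}
We use the inf-sup theorem of \cite[section 5]{JORZ}. Applied with $\tn=\bn$, $\bH_h=\bH$, $\eta=h^{-2}$ and $\rho_u=h^{-1}$, for which the energy norm controls the $H^1$ norm \cite[Lemma 5.2]{JORZ}, it gives
\begin{equation}\label{infsup}
\|q\|_M\lesssim\sup_{\bv\in\bU_h}\frac{b_h(\bv,q)}{\|\bv\|_1+h^{-1}\|v_N\|+\|\partial_h\bv\|_{0,h}}+\tilde s_h(q,q)^{1/2},\qquad q\in Q_h .
\end{equation}
This inequality does not involve our choice of $\tn$, $\bH_h$, $\eta$ or $\rho_u$. Since $\tn\cdot\bn_h>0$, the form $A_h$ is positive definite on $\bU_h$ by \eqref{control}. Therefore \eqref{FEM} has a unique solution for every $\beta$.

\subsection{Geometric perturbations}
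Put $\bmm=\bP\bn_h$ and $\bD=\bH-\bH_h$, so that $|\bmm|\lesssim h^k$ and $|\bD|\lesssim h^{k_H}\le1$. The forms $a$ and $a_h$ are the $L^2$ products of the pairs $\cE(\bv)=(E(\bv),\bv)$ and $\cE_h(\bv)=(E_h(\bv),\bP_h\bv)$, respectively. We identify $\bD$ with the pair $(\bD,0)$. The cancellation \eqref{cancel} below is known for fitted surfaces \cite{LL,HLL}; see also \cite{WZ}.

\begin{lemma}\label{Lgeo}
There is a linear first order differential operator $L$ on $\Gamma$, with smooth coefficients independent of $h$, such that for $\bv\in H^1(\Gamma_h)^3$
\begin{equation}\label{expand}
\cE_h(\bv)-\cE(\bv_T)=(\bv\cdot\bn_h)\bD+L(\bv_T)\bmm+O_2(h^{k+1}\|\bv\|_1+h^k\|v_N\|_1).
\end{equation}
Furthermore,
\begin{align}
|b_h(\bv,q)-b(\bv_T,q)|&\lesssim(h^{k+1}\|\bv\|+h^k\|v_N\|)\|q\|_1,\label{bgeo}\\
|(\bmm,\bphi)|&\lesssim h^{k+1}\|\bphi\|_{W^{1,1}(\Gamma)}.\label{cancel}
\end{align}
\end{lemma}
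\begin{proof}
Up to $O(h^{2k})$ we have $\bn_h=\bn+\bmm$ and $\bP_h=\bP-\bn\bmm^T-\bmm\bn^T$. The componentwise surface gradient of $\bv$ on $\Gamma$ is $G+\bn\mathbf c^T$, where $G=\gG\bv_T+v_N\bH$ and $\mathbf c=\gG v_N-\bH\bv_T$. Thus, up to $O_2(h^{k+1}\|\bv\|_1)$,
\begin{gather*}
\gGh\bv=G-\bn\bmm^TG-G\bmm\bn^T-\bmm\mathbf c^T,\\
(\bv\cdot\bn_h)\bH=v_N\bH+(\bv_T\cdot\bmm)\bH,\qquad \bP_h\bv=\bv_T-(\bv_T\cdot\bmm)\bn-v_N\bmm .
\end{gather*}
The two terms $v_N\bH$ cancel in $E_h(\bv)$. Among the terms linear in $\bmm$, those containing $\bv_T$ define $L$, and the others are $O_2(h^k\|v_N\|_1)$. This proves \eqref{expand}. Next,
\[
\gGh q=\gG q-(\bmm\cdot\gG q)\bn+O(h^{k+1}|\gG q|),
\]
which gives \eqref{bgeo} because $b(\bv_T,q)=(\bv,\gG q)_\Gamma$. Apply the same formula to the Lipschitz function $d_h=d|_{\Gamma_h}$. Since $\gGh d_h=\bP_h\bn=-\bmm+O(h^{2k})$, we get $\bmm=-\gG d_h+O(h^{2k})$. Integration by parts on $\Gamma$ and \eqref{geo} yield \eqref{cancel}.
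\end{proof}

In particular $\cE_h(\bv)=\cE(\bv_T)+v_N\bD+O_2(h^k\|\bv\|_1)$. Together with Korn's inequality this gives, for $\bu\in\bV_T$,
\begin{gather}
a_h(\bv,\bv)^{1/2}\lesssim\|\bv\|_*+h^k\|\bv\|_1,\qquad
\|\bv_T\|_1\lesssim a_h(\bv,\bv)^{1/2}+\|v_N\|+h^k\|\bv\|_1,\label{korn}\\
a_h(\bu,\bv)-a(\bu,\bv_T)=(E(\bu):\bD,v_N)+O(h^k\|\bu\|_1\|\bv\|_1).\label{ageo}
\end{gather}
For $q\in Q_h$ we have $\|q\|_1\lesssim h^{-1}\|q\|_M$, so \eqref{bgeo} implies
\begin{equation}\label{bcont}
|b_h(\bv,q)|\lesssim\|\bv\|_*\|q\|_M .
\end{equation}

\subsection{A nodal splitting of the velocity space}
In this subsection $k_p\ge2$ and $0<\beta<4$, so that $\tau\le\kappa\to0$. Define
\[
\bU_h^0=\{\bv\in\bU_h: Iv_N=0\},\qquad Jw=I(w\bn)\quad\text{for }w\in V^k_{h,\Theta}.
\]
Every $\bv\in\bU_h$ splits uniquely as $\bv^0+Jw$ with $\bv^0\in\bU_h^0$ and $w=Iv_N$. The splitting uses the exact normal, but it serves only in the analysis.

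Let $\bv\in\bU_h^0$. Lemma~\ref{Lsuper} gives $\|v_N\|_h\lesssim h^2\|\bv\|_{1,h}$ and $\theta\|\bv\|_{1,h}\lesssim\|\bv\|_S$. By \eqref{par} and $k_p\ge2$,
\begin{equation}\label{tang}
\|v_N\|_h+\|\bv\cdot\tn\|\lesssim h\tau\|\bv\|_S .
\end{equation}
Likewise $\|Jw-w\bn\|_h\lesssim h\|w\|_M$. Since $(Jw)_T=\bP(Jw-w\bn)$, we obtain
\begin{equation}\label{norm}
\|Jw\|_*+h\|Jw\|_S+h^{-1}\|Jw-w\bn\|+h^{-1}\|Jw\cdot\tn-w\|\lesssim\|w\|_M\lesssim\tau\|w\|_N .
\end{equation}

\begin{lemma}\label{Lsplit}
For $\bv\in\bU_h^0$, $w\in V^k_{h,\Theta}$ and $q\in Q_h$ we have $\|\bv\|_A\simeq\|\bv\|_S$, $\|Jw\|_A\simeq\|w\|_N$ and
\begin{equation}\label{orth}
|A_h(\bv,Jw)|+|b_h(Jw,q)|\lesssim\kappa\,(\|\bv\|_S+\|q\|_M)\|w\|_N .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{tang}, $\|v_N\|_1\lesssim\tau\|\bv\|_S$ and $k_h(\bv,\bv)^{1/2}\lesssim\kappa\|\bv\|_S$. The first equivalence now follows from \eqref{korn}. For $Jw$, the preceding bounds and \eqref{korn} give
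\begin{gather*}
a_h(Jw,Jw)^{1/2}+\|\partial_hJw-\bn\,\partial_hw\|_{0,h}\lesssim\|w\|_M\lesssim\kappa\|w\|_N,\\
\eta^{1/2}\|Jw\cdot\tn-w\|\lesssim\kappa\|w\|_N .
\end{gather*}
This proves the second equivalence. The contributions of $a_h$ and $k_h$ to \eqref{orth} are bounded by the Cauchy--Schwarz inequality, and that of $b_h$ by \eqref{bcont} and \eqref{norm}. For $s_h$, note that $\partial_h\bn=\nabla^2d\,(\bn_h-\bn)=O(h^k)$, so $\bn\cdot\partial_h\bv=\partial_hv_N+O(h^k|\bv|)$. Hence
\begin{equation}\label{scoup}
|s_h(\bv,Jw)|\lesssim\theta^2\|\partial_h\bv\|_{0,h}\|w\|_M+\theta^2\big(h^{-1}\|v_N\|_h+h^k\|\bv\|_{0,h}\big)\|\partial_hw\|_{0,h}.
\end{equation}
The bracket is $\lesssim h\|\bv\|_{1,h}\lesssim h\theta^{-1}\|\bv\|_S$. So the right-hand side is $\lesssim\tau\|\bv\|_S\|w\|_N$.
\end{proof}

\begin{lemma}\label{Lstab}
For all $(\bz,\zeta)\in\bU_h^0\times Q_h$,
\[
\|\bz\|_S+\|\zeta\|_M\lesssim\sup_{(\bv,q)\in\bU_h^0\times Q_h}\frac{\cA_h((\bz,\zeta),(\bv,q))}{\|\bv\|_S+\|q\|_M}.
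\]
\end{lemma}
\begin{proof}
Let $\bv=\bv^0+Jw$ attain the supremum in \eqref{infsup} for $\zeta$, with denominator one. Then $\|\bv\|_{1,h}\lesssim1$ by \eqref{grad}, and $\|w\|_M\lesssim\|v_N\|+h\|\bv\|_{1,h}\lesssim h$ by \eqref{super}. From \eqref{norm} and \eqref{bcont} we get $\|\bv^0\|_S\lesssim1$ and $|b_h(Jw,\zeta)|\lesssim h\|\zeta\|_M$. Therefore
\[
c\|\zeta\|_M\le b_h(\bv^0,\zeta)+\tilde s_h(\zeta,\zeta)^{1/2}
\]
with $c>0$. Test with $(\bz+\delta\|\zeta\|_M\bv^0,-\zeta)$. For small fixed $\delta>0$, Lemma~\ref{Lsplit} and Young's inequality bound $\cA_h$ from below by a multiple of $\|\bz\|_S^2+\|\zeta\|_M^2$.
\end{proof}

\section{Error analysis}\label{s6}
Let the solution of \eqref{C} satisfy $\mathcal N:=\|\bu\|_{k+1}+\|p\|_k<\infty$. Then $\|\bbf\|+\|g\|\lesssim\mathcal N$. In the lemmas and proofs we normalize $\mathcal N=1$. Let $\bu_I=I\bu$, which lies in $\bU_h^0$. Let $p_I\in Q_h$ be the nodal interpolant of $p$ minus its mean. By \eqref{interp} and \eqref{geo},
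\begin{equation}\label{approx}
\begin{gathered}
\|\bu-\bu_I\|_h+h\|p-p_I\|_h\lesssim h^{k+1},\qquad \|\bu_I\cdot\tn\|\lesssim h^{k_p},\\
s_h(\bu_I,\bu_I)+\tilde s_h(p_I,p_I)\lesssim h^{2k}.
\end{gathered}
\end{equation}
We write $\be=\bu_h-\bu_I=\be^0+Jw$ and $\epsilon=p_h-p_I$.

\subsection{Consistency error}
The following lemma holds for every $\beta$.

\begin{lemma}\label{Lcons}
For $(\bv,q)\in\bU_h\times Q_h$,
\begin{equation}\label{erreq}
\cA_h((\be,\epsilon),(\bv,q))=\cR(\bv,q)-k_h(\bu_I,\bv),
\end{equation}
where $|\cR(\bv,q)|\lesssim h^k(\|\bv\|_S+\|q\|_M)+h^{k_H}\|v_N\|$.
\end{lemma}
\begin{proof}
Use \eqref{FEM}, and \eqref{C} tested with $(\bv_T,q)$. Up to data errors of size $h^{k+1}(\|\bv\|+\|q\|)$,
\begin{align*}
\cR(\bv,q)={}&[a(\bu,\bv_T)-a_h(\bu_I,\bv)]+[b(\bv_T,p)-b_h(\bv,p_I)]\\
&+[b(\bu,q)-b_h(\bu_I,q)]-s_h(\bu_I,\bv)+\tilde s_h(p_I,q).
\end{align*}
We apply \eqref{approx} to each term. By \eqref{korn} and \eqref{ageo}, the first bracket is $\lesssim h^k\|\bv\|_1+h^{k_H}\|v_N\|$. By \eqref{bgeo}, the second equals $b(\bv_T,p-p_I)+O(h^k\|\bv\|)$, which is $O(h^k\|\bv\|_1)$. Since $u_N=0$, the third is $\lesssim h^{k+1}\|q\|_1\lesssim h^k\|q\|_M$. The Cauchy--Schwarz inequality bounds the last two terms.
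\end{proof}

\subsection{Finite element error bound}
The right-hand side of \eqref{erreq} has size $\sigma$ in the energy norm, and $\sigma$ may be as large as $h^{k-1}$ under \eqref{adm}. However, its large part reaches $\be^0$ and $\epsilon$ only through the factor $\kappa$.

\begin{theorem}\label{TH1}
Assume \eqref{orders}, \eqref{rho} and \eqref{adm}. Then
\begin{align}
\|\bu-\bu_h\|_*+\|p-p_h\|_M&\lesssim h^k\,\mathcal N,\label{opt}\\
\|\bu_h\cdot\bn\|&\lesssim h^{\min\{k_p,\,k_H+\beta\}}\,\mathcal N,\label{optN}\\
\|\bu-\bu_h\|_A&\lesssim(h^{k_p-\beta/2}+h^{k_H+\beta/2})\,\mathcal N.\label{optA}
\end{align}
\end{theorem}
\begin{proof}
Put $X=\|\be^0\|_S+\|\epsilon\|_M$ and $Y=\|w\|_N$. For $\bv\in\bU_h^0$, \eqref{tang} bounds the right-hand side of \eqref{erreq} by a multiple of $(h^k+h\tau\lambda)(\|\bv\|_S+\|q\|_M)$, and $h\tau\lambda\le\kappa\sigma$. Lemma~\ref{Lstab} and \eqref{orth} give
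\[
X\lesssim h^k+\kappa\sigma+\kappa Y .
\]
Now test with $(Jw,0)$. By \eqref{norm} and \eqref{par}, $\|Jw\|\lesssim\eta^{-1/2}Y$ and $\|Jw\|_S\lesssim h^{-1}\tau Y$. So the right-hand side of \eqref{erreq} is $\lesssim(h^{k-1}\tau+\sigma)Y\lesssim\sigma Y$, and Lemma~\ref{Lsplit} gives
\[
Y\lesssim\sigma+\kappa X .
\]
Since $\kappa\to0$ and $\kappa\sigma\lesssim h^k\lesssim\sigma$, we conclude that $X\lesssim h^k$ and $Y\lesssim\sigma$. With \eqref{norm} and $\tau\le\kappa$,
\begin{equation}\label{disc}
\|\be^0\|_S+\|w\|_M+\|\epsilon\|_M+\|\be\|_*+h\|\be\|_S\lesssim h^k .
\end{equation}
Also $\|\be\|_A\lesssim X+Y\lesssim\sigma$ and $\|e_N\|\lesssim h\tau X+\eta^{-1/2}Y\lesssim\lambda/\eta$. Adding the interpolation errors \eqref{approx} proves the three bounds.
\end{proof}

\subsection{Error bound in $L^2$}
We first isolate the terms that can exceed $h^{k+1}$.

\begin{lemma}\label{Ldual}
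Assume \eqref{adm}. Let $\bphi$ be tangential with $\|\bphi\|\lesssim1$, and let $(\bz,\zeta)$ solve \eqref{C} with data $(\bphi,0)$. Then
\begin{multline}\label{dual}
(\bphi,\bu-\bu_h)_\Gamma=k_h(\bu_h,I\bz)+(\bu_h\cdot\bn_h,\bD:E(\bz))\\
+(\bz\cdot\bn_h,\bD:E(\bu))+O(h^{k+1}),
\end{multline}
and $|k_h(\bu_h,I\bz)|\lesssim\lambda(h^3+h^{k_p})$.
\end{lemma}
\begin{proof}
Let $\bz_I=I\bz\in\bU_h^0$, and let $\zeta_I$ be $C_h\zeta$ minus its mean. By \eqref{reg}, \eqref{interp} and \eqref{clement},
\[
\|\bz-\bz_I\|_h\lesssim h^2,\qquad \|\partial_h\bz_I\|_{0,h}+\|\zeta-\zeta_I\|+\tilde s_h(\zeta_I,\zeta_I)^{1/2}\lesssim h,
\]
and $\|\bz_I\|_{2,h}+\|\zeta_I\|_1\lesssim1$. The normal component gains one order, by \eqref{super} with $j=2$:
\begin{equation}\label{zN}
\|\bz_I\cdot\bn\|_h\lesssim h^3 .
\end{equation}
Since $\eta\|\bu_h\cdot\tn\|\lesssim\lambda$ by \eqref{optN}, this proves the bound for $k_h$.

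The left-hand side of \eqref{dual} equals $\cA((\bu-\bP\bu_h,p-p_h),(\bz,\zeta))$. By \eqref{opt}, replacing $(\bz,\zeta)$ with $(\bP\bz_I,\zeta_I)$ costs $O(h^{k+1})$. Using \eqref{C} and \eqref{FEM}, we arrive at
\[
(\bphi,\bu-\bu_h)_\Gamma=\cA_h((\bu_h,p_h),(\bz_I,\zeta_I))-\cA((\bP\bu_h,p_h),(\bP\bz_I,\zeta_I))+O(h^{k+1}).
\]
The two differences $b_h-b$ are $O(h^{k+1})$ by \eqref{bgeo}, because $\|p_h\|_1\lesssim1$. So are $\tilde s_h(p_h,\zeta_I)$ and $s_h(\bu_I+\be^0,\bz_I)$, by the Cauchy--Schwarz inequality. From \eqref{scoup}, \eqref{zN} and \eqref{disc} we get $|s_h(Jw,\bz_I)|\lesssim h\|w\|_M\lesssim h^{k+1}$.

It remains to treat $a_h-a$. Denote the left-hand side of \eqref{expand} by $\Delta(\bv)$. We have $\|\bu_h-\bu\|_1\lesssim h^{k-1}\le h$ by \eqref{disc}, and $h^{k_H+3}\le h^{k+1}$. Hence \eqref{expand} and \eqref{zN} give
\begin{align*}
\Delta(\bu_h)&=(\bu_h\cdot\bn_h)\bD+L(\bu)\bmm+O_2(h^{k+1}),\\
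\Delta(\bz_I)&=(\bz\cdot\bn_h)\bD+L(\bz)\bmm+O_2(h^{k+1}).
\end{align*}
Both are $O_2(h^k)$. Therefore
\[
a_h(\bu_h,\bz_I)-a(\bP\bu_h,\bP\bz_I)=(\Delta(\bu_h),\cE(\bz))+(\cE(\bu),\Delta(\bz_I))+O(h^{k+1}).
\]
In the terms with $L$, the field $\bmm$ is integrated against a function of $W^{1,1}$ norm $\lesssim\|\bu\|_2\|\bz\|_2$. These terms are $O(h^{k+1})$ by \eqref{cancel}.
\end{proof}

\begin{theorem}\label{TL2}
Under the assumptions of Theorem~\ref{TH1}, with $r$ from \eqref{rdef},
\[
\|\bu-\bP\bu_h\|+\|\bP_h(\bu-\bu_h)\|\lesssim h^r\,\mathcal N .
\]
If $k\ge3$, then $r=k+1$. If $\bH_h=0$, the entry $k+k_H$ may be omitted from \eqref{rdef}.
\end{theorem}
\begin{proof}
In \eqref{dual} the penalty term is $\lesssim h^{k+1}+\sigma^2$. Insert $\bz\cdot\bn_h=\bz\cdot\bmm$ and $\bu_h\cdot\bn_h=\bu_h\cdot\bn+\bu\cdot\bmm+O_2(h^{2k})$. The term with $\bu_h\cdot\bn$ is $\lesssim h^{k_H}\lambda/\eta\le\sigma^2$. The terms with $\bmm$ are $\lesssim h^{k+k_H}$, and they are $\lesssim h^{k+1}$ by \eqref{cancel} if $\bD=\bH$. Now use $\sigma^2\simeq h^{2k_p-\beta}+h^{2k_H+\beta}$ and take the supremum over $\bphi$. Replacing $\bP$ with $\bP_h$ costs $O(h^{2k})$. Finally, \eqref{adm} makes each of the last three entries in \eqref{rdef} at least $2k-2$.
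\end{proof}

For $(k_p,k_H,\beta)=(k+1,k-1,2)$, the bounds \eqref{opt} and \eqref{optA} contain the main error estimate of \cite{JORZ}, and we obtain in addition $\|\bu-\bu_h\|\lesssim h^{k+1}\mathcal N$. For $k=2$ no curvature is needed at all: \eqref{opt} holds with $\tn=\bn_h$, $\bH_h=0$ and $\beta=2$.

The purely discrete choice is
\begin{equation}\label{nat}
\tn=\bn_h,\qquad \bH_h=\gGh\bn_h\quad\text{(elementwise)}.
\end{equation}
On each $\Theta_h(T)$ the function $\bn_h-\bn$ is $O(h^k)$ and has bounded derivatives of order $k$, so its gradient is $O(h^{k-1})$. Thus \eqref{nat} satisfies \eqref{orders} with $k_p=k$ and $k_H=k-1$. Condition \eqref{adm} then reads $1\le\beta\le2$, and $r=\min\{k+1,2k-\beta\}$.

\section{Sharpness of the error bounds}\label{s7}
In this section $\Gamma$ and $k\ge2$ are arbitrary. A \emph{configuration} is a family of meshes and of data $\phi_h$, $\tn$, $\bH_h$ that satisfy \eqref{orders} and \eqref{phih} with $\phi=d$ near $\Gamma$.

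\subsection{A family of examples}
Choose a point $x_0\in\Gamma$ of positive Gauss curvature. Fix a smooth solution with $p=0$, $g=0$ and $\bu=\bn\times\gG\varphi$, where $\varphi$ is chosen so that $\bu(x_0)\ne0$ and $E(\bu)(x_0)\ne0$. Since $E(\bu)$ is trace free, its quadratic form at $x_0$ is positive on an open cone. Hence there are local coordinates $\xi=(\xi_1,\xi_2)$, with inverse $F$, and a closed coordinate square $\omega$ on which the Gauss curvature is positive and
\begin{equation}\label{coord}
\bu\cdot\gG\xi_1>0,\qquad \gG\xi_i\cdot E(\bu)\gG\xi_i>0\quad(i=1,2).
\end{equation}

Divide the $\xi$-plane into squares of side $2h$, and cut each square along both diagonals. Let $W^k$ be the Lagrange space of degree $k$ on this triangulation. Extrude the triangles in a third direction $s$, in layers of height $h$, and split the prisms conformingly into tetrahedra. We obtain $\T_h$ by applying to the vertices a fixed diffeomorphism of $\R^3$ that equals $F(\xi)+s\,\bn(F(\xi))$ near $\omega\times\{0\}$. Such a map exists if $\omega$ is small.

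Our functions $\phi_h$ agree with $d$ at the vertices, so near $\omega$ the surface $\Glin$ consists of mesh faces. We fix the cut elements by regarding $\phi_h$ as the limit of $\phi_h-\varepsilon$ as $\varepsilon\downarrow0$. For fixed $h$ the discrete problem is continuous in $\varepsilon$ at $0^+$. Thus the earlier estimates hold in the limit, and the lower bounds below persist for small $\varepsilon=\varepsilon(h)>0$.

Near $\omega$, the surface $\Gamma_h$ is a shape regular curved triangulation. It is parametrized over the $\xi$-plane by a map $F+O(h^2)$ with derivative $DF+O(h)$, and the traces of $V^k_{h,\Theta}$ form $W^k$. Let $\omega_h$ be the union of the mesh squares contained in $\omega$. On such a square $Q$, with center $c$, put
\[
(t_1,t_2)=(\xi-c)/h,\qquad t=\max\{|t_1|,|t_2|\},
\]
and let $\varsigma=\pm1$ alternate between neighboring squares. The functions
\[
\psi_1=t(1-t),\qquad \psi_2=\varsigma\,t_1(1-t),
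\]
extended by zero outside $\omega_h$, lie in $W^2$ and vanish at all vertices. We extend them to $V_h^2$ by zero nodal values. Below, $\nabla\psi=\sum\partial_i\psi\,\gG\xi_i$ and $\nabla^2\psi=\sum\partial_i\partial_j\psi\,\gG\xi_i\otimes\gG\xi_j$ on each triangle.

\begin{lemma}\label{Lpert}
Let $\psi\in\{\psi_1,\psi_2\}$, $K>0$ and $\phi_h=I^kd-Kh^{k+1}\psi$. Then \eqref{phih} holds, and on $\Gamma_h$
\[
\bmm=-Kh^{k+1}\nabla\psi+O(h^k),\qquad \bH-\gGh\bn_h=Kh^{k+1}\nabla^2\psi+O(h^{k-1}).
\]
For $h\le h_0(K)$, the constants in these two remainders do not depend on $K$.
\end{lemma}
\begin{proof}
Inverse inequalities give \eqref{phih}. A superscript $0$ will refer to $K=0$, and constants in this proof may depend on $K$. The function $\hat\phi_h$ does not depend on $K$. In \eqref{root} we have $\delta=O(h^2)$, and the search direction $\bn+O(h^k)$ changes by $O(h^k)$. Subtracting the two equations therefore gives $\delta-\delta^0=Kh^{k+1}\psi(x)+O(h^{k+2})$. Hence on each cut element $T$
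\[
\Theta_h-\Theta_h^0=Kh^{k+1}\psi\,\bn(x_T)+O(h^{k+2}),
\]
for any fixed $x_T\in T$. The remainder is a polynomial, so each derivative costs one power of $h$. Consequently the normal changes by $-Kh^{k+1}\nabla\psi+O(h^{k+1})$ and the Weingarten map by $-Kh^{k+1}\nabla^2\psi+O(h^k)$. For $K=0$ their errors are $O(h^k)$ and $O(h^{k-1})$.
\end{proof}

\subsection{An oscillating test field}
Let $P$ be the monic polynomial of degree $k$ that is orthogonal to all polynomials of lower degree for the weight $t(1-t)^2$ on $(0,1)$. Define $\Xi=\varsigma(1-t)P(t)$ on $\omega_h$ and $\Xi=0$ elsewhere. Then $\|\Xi\|\simeq1$. Distances below are taken in $L^2(\omega_h)$.

\begin{lemma}\label{Losc}
We have $|(\Xi,h\,\bu\cdot\nabla\psi_2)|\gtrsim1$, and for all $\bv\in\bU_h$
\begin{align}
{\rm dist}(v_N,W^k)&\lesssim h^2\|\bv_T\|_1+h\|v_N\|,\label{dist}\\
|(\Xi,v_N)|&\lesssim h^2\|\bv_T\|_1+h^{1/2}\|v_N\|.\label{Xiorth}
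\end{align}
Moreover, there is $\by\in\bU_h$ with
\begin{equation}\label{yprop}
\|\by\|+h\|\by\|_1+s_h(\by,\by)^{1/2}\lesssim h,\qquad y_N=h^2\,\Xi+O_2(h^{5/2}).
\end{equation}
\end{lemma}
\begin{proof}
Put $\gamma=\int_0^1t(1-t)P\,dt$. If $q$ has degree at most $k$, then $q-q(1)$ is divisible by $1-t$, so
\[
\int_0^1t(1-t)Pq\,dt=\gamma\,q(1).
\]
The choice $q=P$ shows that $\gamma\ne0$. Let $v$ be a polynomial of degree at most $k$ on each of the four triangles of $Q$. Integration along the rays from the center gives
\begin{equation}\label{ray}
\int_Q\Xi\,v\,d\xi=\varsigma\gamma h\int_{\partial Q}v\,dl .
\end{equation}
For $v=h\partial_1\psi_2$ the result is $-4\gamma h^2$, and for $v=h\partial_2\psi_2$ it is $0$. Freeze the surface element and the coefficients $\bu\cdot\gG\xi_i$ on each square, with an error $O(h)$. The first assertion then follows from \eqref{coord}.

For $v\in W^k$, the contributions of an interior side in \eqref{ray} cancel, up to the $O(h)$ difference of the frozen surface elements. The sides on $\partial\omega_h$ have total length $O(1)$. The inverse trace inequality thus gives $|(\Xi,v)|\lesssim h^{1/2}\|v\|_{L^2(\omega_h)}$, and \eqref{Xiorth} will follow from \eqref{dist}.

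To prove \eqref{dist}, let $R=v_N-Iv_N$, and take all norms on $\omega_h$. The proof of \eqref{super} applies on the surface triangles and gives
\[
\|R\|+h\|R\|_1\lesssim h^2\|\bv\|_1\lesssim h^2(\|\bv_T\|_1+\|Iv_N\|_1+\|R\|_1).
\]
Use $h\|Iv_N\|_1\lesssim\|v_N\|+\|R\|$ and absorb the terms with $R$.

To construct $\by$, note that $\Xi-\varsigma(1-t)t^k\in W^k$. Since $2t^2=t_1^2+t_2^2+|t_1^2-t_2^2|$,
\[
2\varsigma(1-t)t^k=\sum_{i=1}^2t_i\,\big[\varsigma(1-t)t^{k-2}t_i\big]+\varsigma(1-t)\,\big[t^{k-2}|t_1^2-t_2^2|\big].
\]
Restricted to one square, the first bracket is an element of $W^k$, and $t_i$ is affine. Restricted to the two triangles at an interior side of a square, the second bracket is an element of $W^k$, and $\varsigma(1-t)$ is affine. Omitting the sides on $\partial\omega_h$ costs $O_2(h^{1/2})$. Up to this error, $\Xi$ is therefore a sum of terms $v$ and $\ell v$. Here the functions $v\in W^k$ are bounded and have supports of diameter $O(h)$ with bounded overlap. Each $\ell$ has the form $\alpha\cdot(\xi-\xi^*)/h$, with $|\alpha|\lesssim1$ and $\xi^*\in{\rm supp}\,v$.

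To a term $v$ we assign the field $h^2v\,\bn(F(\xi^*))$, with any $\xi^*\in{\rm supp}\,v$. To a term $\ell v$ we assign $hv\,\mathbf a$, where $\mathbf a$ is the tangent vector at $F(\xi^*)$ with $\mathbf a\cdot\partial_i(\bn\circ F)(\xi^*)=\alpha_i$ for $i=1,2$. This vector exists and is bounded because the Gauss curvature is positive. The normal components of the two fields are $h^2v+O(h^3)$ and $h^2\ell v+O(h^3)$.

Let $\by$ be the sum of all these fields, extended independently of $s$ on the reference prisms and mapped to $\Omega_\Theta$. Then $\by\in\bU_h$ and $|\by|+h|\nabla\by|\lesssim h$. The $s$-direction is mapped to $\bn_h+O(h)$, so $|\partial_h\by|\lesssim h$. This proves \eqref{yprop}.
\end{proof}

We fix $K$ so large that the leading terms in Lemma~\ref{Lpert} dominate. For $\psi=\psi_2$, Lemma~\ref{Losc} gives
\begin{equation}\label{ex2}
|(\bu\cdot\bmm,\Xi)|\gtrsim h^k .
\end{equation}
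For $\psi=\psi_1$ we obtain
\begin{equation}\label{ex1}
|(E(\bu),\bH-\gGh\bn_h)|\gtrsim h^{k-1},\qquad {\rm dist}(\bu\cdot\bmm,W^k)\gtrsim h^k .
\end{equation}
Indeed, $h^2\nabla^2\psi_1=-2\,\gG\xi_i\otimes\gG\xi_i$ where $t=|t_i|$, so the first bound follows from \eqref{coord}. Up to $O(h)$, the function $h\,\bu\cdot\nabla\psi_1$ is piecewise linear and jumps by $2\,\bu\cdot\gG\xi_1$ across the interior sides $t_1=\pm1$. By the inverse trace inequality its distance from $W^k$ is $\gtrsim1$, which gives the second bound.

\subsection{Lower bounds}
We test the momentum equation first with a smooth normal field and then with $\by$.

\begin{lemma}\label{Ltest}
Suppose that \eqref{opt} holds for the fixed solution and a configuration on the meshes above. Condition \eqref{adm} is not assumed. For smooth $\chi$ on $\Gamma$, put $\chi_h=I(\chi\bn)\cdot\tn=\chi+O_2(h^{k_p})$. Then
\begin{equation}\label{test1}
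\eta(\bu_h\cdot\tn,\chi_h)=-(E(\bu):\bD,\chi)+O(h^k+h\|\bD\|_{L^\infty}).
\end{equation}
If in addition $\beta>2$ and $k_p\ge k$, then
\begin{equation}\label{test2}
|(\eta\,\bu\cdot\tn+\eta\,\bu_I\cdot\bn+E(\bu):\bD,\ \Xi)|\lesssim h^{k-2}+o(\lambda).
\end{equation}
\end{lemma}
\begin{proof}
Since $g_h=0$, we have $\|\bu_h\|_A^2\le(\bbf_h,\bu_h)\lesssim1$. Then \eqref{control} and $\theta\gtrsim h$ give $\|\bu_h\|_1\lesssim h^{-1}$. By \eqref{expand} and \eqref{opt}, $E_h(\bu_h)=E(\bu)+O_2(h)$. For $\bv=I(\chi\bn)$ we have $\cE_h(\bv)=\chi\bD+O_2(h^k)$. The terms $s_h(\bu_h,\bv)$ and $(\bbf_h,\bv)$ are $O(h^k)$. So is $b_h(\bv,p_h)$, by \eqref{bcont} and $p=0$. Testing \eqref{FEM} with $(\bv,0)$ proves \eqref{test1}.

Now let $\beta>2$ and $k_p\ge k$. Lemma~\ref{Lsplit} and \eqref{norm}, applied with penalty parameter $h^{-2}$, show that $\|\bv\|_S\lesssim\|\bv\|_A$ on all of $\bU_h$. This remains true for our larger $\eta$. Test \eqref{erreq} with $(\be,-\epsilon)$, and use $\|\epsilon\|_M\lesssim h^k$ and $\|e_N\|\lesssim\eta^{-1/2}\|\be\|_A+h^{k_p}$. Since $h^{2k}+h^{k_p+k_H}\lesssim\sigma^2$, we find $\|\be\|_A^2\lesssim\sigma\|\be\|_A+\sigma^2$. Hence
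\begin{equation}\label{crude}
\|\be\|_S\lesssim\sigma,\qquad \|e_N\|+\|\bu_h\cdot\tn\|\lesssim\lambda/\eta .
\end{equation}
Test \eqref{FEM} with $(\by,0)$ and \eqref{C} with $(\by_T,0)$. By \eqref{ageo},
\[
k_h(\bu_h,\by)+(E(\bu):\bD,y_N)=a_h(\bu-\bu_h,\by)-s_h(\bu_h,\by)-b_h(\by,p_h)+O(h^k).
\]
By \eqref{korn}, \eqref{bcont}, \eqref{yprop} and \eqref{crude}, the right-hand side is $O(h^k+h\sigma)$. Here $h\sigma=o(h^2\lambda)$ because $\beta>2$. Both $y_N$ and $\by\cdot\tn$ equal $h^2\Xi+O_2(h^{5/2})$. Dividing by $h^2$, we get
\[
|(\eta\,\bu_h\cdot\tn+E(\bu):\bD,\ \Xi)|\lesssim h^{k-2}+o(\lambda).
\]
Finally, by \eqref{opt},
\begin{equation}\label{decomp}
\bu_h\cdot\tn=\bu\cdot\tn+\bu_I\cdot\bn+e_N+O_2(h^{k+k_p}),
\end{equation}
and \eqref{Xiorth} gives $\eta|(e_N,\Xi)|\lesssim\eta h^{k+2}+h^{1/2}\lambda=o(\lambda)$.
\end{proof}

\begin{theorem}\label{Tsharp}
Let $\Gamma$ and $k\ge2$ be arbitrary, assume \eqref{rho}, and let $(\bu,p)$ be the smooth solution fixed above.
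\begin{enumerate}
\item[{\rm(a)}] If \eqref{adm} is violated, then \eqref{opt} fails for some configuration.
\item[{\rm(b)}] If \eqref{adm} holds, then $\|\bu_h\cdot\bn\|\gtrsim h^{\min\{k_p,k_H+\beta\}}$ for some configuration. If also $r<k+1$, then $\|\bu-\bP\bu_h\|\gtrsim h^r$ for some configuration.
\item[{\rm(c)}] Consider the choice \eqref{nat}. If $\beta\notin[1,2]$, then \eqref{opt} fails for some meshes and some $\phi_h$ satisfying \eqref{phih}. If $k=2$ and $1<\beta\le2$, then $\|\bu-\bP\bu_h\|\simeq h^{4-\beta}$ for some such meshes and $\phi_h$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a small tangential field $\mathbf t$, let $\bn[\mathbf t]$ be the unit vector $(1-|\mathbf t|^2)^{1/2}\bn+\mathbf t$. We take $\phi_h=I^kd$ unless $\psi$ is specified.

(a) Suppose that \eqref{opt} holds for every configuration. Take $\tn=\bn$, $\bD=h^{k_H}E(\bu)$ and $\chi=|E(\bu)|^2$. Since $k_H\le k-1$, \eqref{test1} gives
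\begin{equation}\label{low1}
|(\bu_h\cdot\bn,\chi_h)|\simeq h^{k_H+\beta}.
\end{equation}
Hence $k_H+\beta\ge k$, and in particular $\beta\ge1$. Next take $\tn=\bn[h^{k_p}\bu]$, $\bD=0$ and $\chi=1$. Then \eqref{test1} and \eqref{opt} give
\begin{equation}\label{low2}
h^{k_p}\lesssim\|\bu_h\cdot\bn\|+h^{k+\beta},
\end{equation}
so $k_p\ge k$. For $\beta\le2$ these inequalities already imply \eqref{adm}.

Let $\beta>2$. Take $\tn=\bn[K'h^{k_p}\Xi\,\bu/|\bu|^2]$ and $\bD=0$. We may use \eqref{test2} with $k-1$ in place of $k_H$, so that $\lambda\simeq\eta h^{k_p}$. For a large constant $K'$, the term $\bu\cdot\tn=K'h^{k_p}\Xi$ dominates $\bu_I\cdot\bn=O_2(h^{k+1})$. We obtain $\eta h^{k_p}\lesssim h^{k-2}$, that is, $\beta\le k_p-k+2$. Finally take $\tn=\bn$ and $\bD=h^{k_H}\Xi\,E(\bu)/|E(\bu)|^2$. Now \eqref{test2} gives $h^{k_H}\lesssim h^{k-2}+o(h^{k_H})$, so $k_H\ge k-2$. Thus \eqref{adm} holds.

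(b) By Theorem~\ref{TH1}, \eqref{low1} and \eqref{low2} are available. The first claim follows from \eqref{low1} if $k_H+\beta\le k_p$. Otherwise $k_p<k+\beta$, and it follows from \eqref{low2}.

Let $r<k+1$, which forces $k=2$. Apply Lemma~\ref{Ldual} with $\bphi=\bbf$, so that $\bz=\bu$:
\begin{equation}\label{self}
(\bbf,\bu-\bP\bu_h)_\Gamma=k_h(\bu_h,\bu_I)+(\bu_h\cdot\bn+2\,\bu\cdot\bmm,\ \bD:E(\bu))+O(h^3).
\end{equation}

Suppose first that $r=2k_p-\beta$. Then $k_p<3$, because $\beta\le3$. Take $\psi=\psi_1$, $\tn=\bn[h^{k_p-2}\bmm]$ and $\bH_h=\gGh\bn_h$. Since $|\bD|\lesssim h$, the second term in \eqref{self} is $O(h^3)$, and Lemma~\ref{Lcons} holds with $k_H=1$. Testing \eqref{erreq} with $(\be,-\epsilon)$ and using \eqref{disc}, we get $k_h(\bu_h,\be)\le\cR(\be,-\epsilon)\le Ch^3$. Hence
\[
k_h(\bu_h,\bu_I)\ge\eta\|\bu_h\cdot\tn\|^2-Ch^3 .
\]
By \eqref{decomp}, \eqref{dist} and \eqref{ex1}, $\|\bu_h\cdot\tn\|\ge ch^{k_p}-Ch^3$. So \eqref{self} is $\gtrsim h^{2k_p-\beta}$.

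In the remaining cases take $\tn=\bn$. We may then use $k_p=3$, and Lemma~\ref{Ldual} gives $k_h(\bu_h,\bu_I)=O(h^3)$. If $r=2k_H+\beta$, take $\bD=h^{k_H}E(\bu)$. The term with $\bmm$ in \eqref{self} is $O(h^3)$ by \eqref{cancel}. The term with $\bu_h\cdot\bn$ has modulus $\simeq h^{2k_H+\beta}$ by \eqref{low1}. If $r=2+k_H<2k_H+\beta$, take $\psi=\psi_1$ and $\bD=h^{k_H-2}(\bu\cdot\bmm)E(\bu)$. The term with $\bmm$ is $\gtrsim h^{2+k_H}$ by \eqref{ex1}, and the term with $\bu_h\cdot\bn$ is $o(h^r)$ by \eqref{optN}.

(c) Suppose that \eqref{opt} holds for \eqref{nat}. With $\psi=\psi_1$ and $\chi=1$, \eqref{test1} and \eqref{ex1} give $h^{k-1}\lesssim\eta h^k$, so $\beta\ge1$. If $\beta>2$, take $\psi=\psi_2$. Then $\lambda\simeq\eta h^k$, and \eqref{test2} and \eqref{ex2} give $\eta h^k\lesssim h^{k-2}+o(\eta h^k)$, a contradiction. The last assertion follows from Theorem~\ref{TL2} and the case $r=2k_p-\beta$ of (b) with $k_p=2$, because $\bn[\bmm]=\bn_h$.
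\end{proof}

\end{document}
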